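\documentclass[letterpaper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amsthm,bm}
\usepackage[colorlinks]{hyperref}

\newcommand{\p}{\bm{p}}
\newcommand{\x}{\bm{x}}
\newcommand{\y}{\bm{y}}
\newcommand{\z}{\bm{z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Dem}{\mathit{OPT}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\title{A Running Maximum Suffices for Optimal Non-Linear Data Pricing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A monopolist posts a pricing function for each of $m$ datasets, and each of $n$ buyers picks her favorite bundle within her budget. Chaudhury, Garg, Sharma, and Song recently proved that monotone lower-continuous prices can be replaced by piecewise-linear convex (PLC) prices without losing revenue from any buyer. As a consequence, optimal prices can be computed in polynomial time. Their proof takes convex envelopes and then rounds derivatives.

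We prove the same theorem from two short lemmas, with no convex analysis. We sort the buyers by value and use the running maxima of their purchases as the breakpoints of the new prices. A telescoping sum then compares the payments. We also lower the bound on the number of kinks from $n$ to $n-1$, and refute the conjecture that linear prices always earn half of the optimal revenue.
\end{abstract}

\section{Introduction}

Training data is now widely bought and sold, and it differs from ordinary goods in that the same record can be sold to everyone. What limits a data seller's revenue is therefore not supply, but the buyers' values and budgets. How should such a seller set prices?

If every dataset must have a single per-unit price, maximizing revenue is APX-hard \cite{linear}. Chaudhury, Garg, Sharma, and Song \cite{source} showed that the hardness disappears when the payment may be a general function of the fraction bought. Their key step is a \emph{structural theorem}: the seller loses nothing by using piecewise-linear convex (PLC) prices whose slopes are buyers' values. A linear program (LP) then finds the best such prices.

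Their proof transforms a pricing function on its whole domain, twice, and tracks regularity and demand through both transformations. We show that it is enough to look at the $n$ bundles that are actually bought.

\subsection{Our Model}

We keep the model of \cite{source}. A \emph{bundle} $\x\in[0,1]^m$ contains a fraction $x_j$ of each dataset $j$. Buyer $i\in[n]$ has a budget $b_i\in[0,\infty]$ and a valuation $\tau_i(\x)=\sum_j\tau_{i,j}x_j$, where $\tau_{i,j}\ge0$.

A \emph{separable pricing function} has the form $\p(\x)=\sum_j p_j(x_j)$, where each component $p_j:[0,1]\to\R_{\ge0}$ is monotone (non-decreasing) and $p_j(0)=0$.\footnote{In \cite{source}, monotonicity and $\p(\bm 0)=0$ are imposed on the sum. This is equivalent, because one can take $p_j(x):=\p(x\bm e_j)$, where $\bm e_j$ is the $j$th unit vector.} It is \emph{MLC} (monotone lower-continuous) if it is also lower semicontinuous.

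\medskip\noindent\textbf{Demand.}
A bundle $\x$ is \emph{affordable} for buyer $i$ if $\p(\x)\le b_i$. Her \emph{demand set} $\Dem_i(\p)$ consists of the bundles that maximize her \emph{net utility} $\tau_i(\x)-\p(\x)$ among all affordable bundles.

\medskip\noindent\textbf{The seller's problem.}
Ties are broken in favor of the seller, who solves
\begin{equation}\label{eq:problem}
\max\ \sum_{i=1}^n\p(\x_i)
\quad\text{over separable MLC $\p$ and bundles $\x_i\in\Dem_i(\p)$, $i\in[n]$.}
\end{equation}

\subsection{Our Contributions}

Our main contribution is a short proof of the structural theorem, and hence of the polynomial-time solvability of \eqref{eq:problem}. It uses no result from \cite{source}.

\begin{enumerate}
\item \textbf{A direct construction}: We prove the structural theorem in full, including its guarantee for each individual buyer (Theorem~\ref{thm:struct}). The proof considers only two deviations: buying less of one dataset, and buying more of one dataset.

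\item \textbf{Tractability and sparsity}: The same two deviations show that the LP of \cite{source} solves \eqref{eq:problem} (Theorem~\ref{thm:lp}). We also find an optimal solution with at most $n-1$ kinks, where the earlier bound was $n$ (Theorem~\ref{thm:kinks}).

\item \textbf{Linearity gap}: As a side result, we show that non-linear prices can earn $\Omega(\log n/\log\log n)$ times as much as linear prices (Example~\ref{ex:gap}).
\end{enumerate}

\subsection{Related Work}

The only earlier proof of the structural theorem that we know of is the one in \cite[Appendices A and C]{source}. It shows that the convex envelope of an MLC function is monotone and continuous, that its values are convex combinations of values at points where it touches the function, and that passing to it loses no revenue. It then describes demand through left derivatives, rounds these derivatives, and shows that both operations respect separability. A budget-exhaustion theorem carries the conclusions from infinite to finite budgets.

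Our proof has no convex envelope, no rounding of derivatives, and no reduction to infinite budgets. From \cite{source} we borrow the description of PLC prices by shards, the LP, and the idea of counting kinks at a vertex. Our Lemma~\ref{lem:up} is one direction of their revenue formula \cite[Eq.~(2)]{source}, which we prove directly. Their intermediate theorem on convex envelopes also covers non-separable prices; we neither need nor reprove it.

Adding up incentive constraints along a sorted list of types is a classical method in screening \cite{MR78,Mye81,MR84}. Moore \cite{Moo84} works with the downward constraints alone, and Kr\"ahmer and Strausz \cite{KS24} describe such one-directional constraints through the monotone envelope of the allocation. Our running maximum is a discrete envelope of that kind. For a single good, optimal non-linear pricing under budgets was studied by Che and Gale \cite{CG00} and by Devanur and Weinberg \cite{DW17}. What we add is the observation that the classical argument applies to each dataset separately, even though the datasets compete for one budget, because buying less is always affordable.

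\section{Technical Overview and Proofs}

The proofs are short enough to give in full here. Appendix~\ref{app:details} contains two supplementary remarks on which they do not depend.

\subsection{Revenue and Shards}

\begin{definition}[Revenue]
The revenue of $\p$ from buyer $i$ is $r_i(\p):=\sup\{\p(\x):\x\in\Dem_i(\p)\}$.
\end{definition}

This quantity is written $r(\p\mid\tau_i,b_i)$ in \cite{source}. We need lower semicontinuity only to know that the supremum is attained.

\begin{observation}\label{obs:max}
If $\p$ is MLC, then some $\x\in\Dem_i(\p)$ has $\p(\x)=r_i(\p)$.
\end{observation}
\begin{proof}
The affordable set is compact and contains $\bm0$. The function $\tau_i-\p$ is upper semicontinuous, so its set of maximizers there, $\Dem_i(\p)$, is non-empty and compact. On $\Dem_i(\p)$, the function $\p$ differs from $\tau_i$ by a constant, so it attains a maximum.
\end{proof}

The prices we construct have the following form. Let
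\[ Z:=\Bigl\{\z\in\R_{\ge0}^{n\times m}:\ \sum_{t=1}^n z_{t,j}=1\text{ for all }j\in[m]\Bigr\}. \]

\begin{definition}[Shard pricing \cite{source}]
Let $\z\in Z$. For each dataset $j$, cut $[0,1]$ into consecutive intervals, called \emph{shards}. There is one shard of length $z_{t,j}$ for each $t\in[n]$, and the shards appear in non-decreasing order of $\tau_{t,j}$. Let $p^{\z}_j$ be the continuous function that vanishes at $0$ and has slope $\tau_{t,j}$ on shard $t$. The \emph{shard pricing} $\p^{\z}$ is the separable function with these components.
\end{definition}

The shards whose slope does not exceed buyer $i$'s value have total price
\[ w_i(\z):=\sum_{j=1}^m\ \sum_{t:\ \tau_{t,j}\le\tau_{i,j}}\tau_{t,j}\,z_{t,j}, \]
which is a linear function of $\z$.

\subsection{Structural Theorem}

\begin{theorem}[{Structural theorem \cite[Theorem 1]{source}}]\label{thm:struct}
For every separable MLC pricing function $\p$, there is a separable pricing function $\widehat{\p}$ with the following properties.
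\begin{enumerate}
\item $r_i(\widehat{\p})\ge r_i(\p)$ for every buyer $i$.
\item Every component $\widehat p_j$ is monotone, continuous, and PLC.
\item On $(0,1]$, the left derivative of $\widehat p_j$ takes its values in $\{\tau_{1,j},\dots,\tau_{n,j}\}$.
\end{enumerate}
\end{theorem}

Every shard pricing has properties 2 and 3, since its slopes are buyers' values, which are non-negative and appear in non-decreasing order. We obtain property 1 in two steps, \emph{cutting back} and \emph{topping up}.

\subsubsection{Step 1: Cutting Back}

A buyer with a high value may buy little because her budget is small, so purchases need not increase with value. Their running maximum does. Whenever it rises, the buyer responsible could have stopped at the previous maximum, and this bounds the price of the increment.

\begin{lemma}[Cutting back]\label{lem:down}
Let $\p$ be a separable pricing function, and let $\x_i\in\Dem_i(\p)$ for each $i\in[n]$. Then there is a $\z\in Z$ such that $\p(\x_i)\le\min(b_i,w_i(\z))$ for all $i\in[n]$.
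\end{lemma}
\begin{proof}
We define $\z$ one column at a time. Fix a dataset $j$ and, while treating it, number the buyers so that $\tau_{1,j}\le\dots\le\tau_{n,j}$. Let $q_0:=0$ and $q_t:=\max(x_{1,j},\dots,x_{t,j})$. We claim that for every $t\in[n]$,
\begin{equation}\label{eq:key}
p_j(q_t)-p_j(q_{t-1})\le\tau_{t,j}\,(q_t-q_{t-1}).
\end{equation}
If $q_t=q_{t-1}$, both sides are zero. Otherwise $x_{t,j}=q_t>q_{t-1}$. Lower the $j$th coordinate of $\x_t$ to $q_{t-1}$. By monotonicity, buyer $t$ can afford the new bundle, so its net utility is at most that of $\x_t$. This is exactly \eqref{eq:key}.

Set $z_{t,j}:=q_t-q_{t-1}$ for $t<n$, and $z_{n,j}:=1-q_{n-1}\ge q_n-q_{n-1}$. These numbers are non-negative and sum to $1$. Monotonicity and the sum of \eqref{eq:key} over $t\le i$ give
\[ p_j(x_{i,j})\ \le\ p_j(q_i)\ \le\ \sum_{t\le i}\tau_{t,j}z_{t,j}\ \le\sum_{t:\ \tau_{t,j}\le\tau_{i,j}}\tau_{t,j}z_{t,j}. \]
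The two ends of this chain do not depend on the numbering. Summing over $j$ gives $\p(\x_i)\le w_i(\z)$. Finally, $\p(\x_i)\le b_i$ because $\x_i$ is affordable.
\end{proof}

\begin{example}
Take one dataset with $p(x)=4x^2$, and three buyers with values $2,4,6$ and budgets $\infty,\frac1{16},\infty$. They buy $\frac14,\frac18,\frac34$ and pay $\frac14,\frac1{16},\frac94$. The running maxima are $\frac14,\frac14,\frac34$, so the shards have lengths $\frac14,0,\frac34$. The new price has slope $2$ up to $\frac14$ and slope $6$ afterwards, and it collects $\frac12,\frac1{16},5$.
\end{example}

\subsubsection{Step 2: Topping Up}

The shard pricing collects the amount in Lemma~\ref{lem:down}, because a buyer with money left over never objects to more data at a slope that is at most her value.

\begin{lemma}[Topping up]\label{lem:up}
For every $\z\in Z$ and $i\in[n]$, we have $r_i(\p^{\z})\ge\min(b_i,w_i(\z))$.
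\end{lemma}
\begin{proof}
Write $\p=\p^{\z}$. In dataset $j$, the shards of slope at most $\tau_{i,j}$ fill an interval $[0,y_j]$, and $\p(\y)=w_i(\z)$. By Observation~\ref{obs:max}, pick $\x\in\Dem_i(\p)$ with $\p(\x)=r_i(\p)$.

Suppose that $\p(\x)<\min(b_i,\p(\y))$. Then $p_j(x_j)<p_j(y_j)$ for some $j$. Since $p_j$ is monotone and continuous, we can raise $x_j$ to a point of $(x_j,y_j]$ so that the total price strictly increases but remains at most $b_i$. The slopes on $[0,y_j]$ are at most $\tau_{i,j}$, so the net utility does not fall. The new bundle thus lies in $\Dem_i(\p)$ and costs more than $r_i(\p)$, a contradiction.
\end{proof}

\subsubsection{Composing the Steps}

\begin{proof}[Proof of Theorem~\ref{thm:struct}]
By Observation~\ref{obs:max}, pick $\x_i\in\Dem_i(\p)$ with $\p(\x_i)=r_i(\p)$ for each $i$. Let $\z$ be given by Lemma~\ref{lem:down}, and let $\widehat{\p}:=\p^{\z}$. This is a shard pricing, so it has properties 2 and 3. By Lemmas~\ref{lem:down} and~\ref{lem:up}, every buyer $i$ satisfies
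\[ r_i(\p)\le\min(b_i,w_i(\z))\le r_i(\widehat{\p}).\qedhere \]
\end{proof}

\subsection{Computing Optimal Prices Using an LP}

We use two textbook facts \cite{Sch86}. First, a rational LP can be solved in polynomial time, and if its feasible region is a non-empty polytope, an optimal vertex can be found in polynomial time. Second, a vertex of $\{\z\ge0:A\z=\bm c\}$ has at most as many positive entries as $A$ has rows. For statements about running time, all values and finite budgets are rational numbers given in binary.

In our notation, the LP of \cite{source} is
\begin{equation}\label{eq:lp}
\max_{\z\in Z,\ \bm\rho\in\R^n}\ \sum_{i=1}^n\rho_i
\qquad\text{subject to}\qquad \rho_i\le b_i\ \text{ and }\ \rho_i\le w_i(\z)\quad\text{for all }i\in[n].
\end{equation}

\begin{theorem}[\cite{source}]\label{thm:lp}
If $\z$ is optimal for \eqref{eq:lp}, then $\p^{\z}$ is an optimal pricing function for \eqref{eq:problem}. Problem \eqref{eq:problem} is solvable in polynomial time.
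\end{theorem}
\begin{proof}
The value of \eqref{eq:lp} is $V=\max_{\z\in Z}\sum_i\min(b_i,w_i(\z))$. By Lemma~\ref{lem:down}, no feasible solution of \eqref{eq:problem} earns more than $V$. By Lemma~\ref{lem:up}, $\p^{\z}$ earns at least $V$ when $\z$ is optimal and every buyer takes her most expensive demanded bundle.

These bundles are also easy to compute. Each $p^{\z}_j$ is a maximum of at most $n$ affine functions, so it is an LP to maximize $\tau_i(\x)-\sum_jc_j$ subject to $\x\in[0,1]^m$, $c_j\ge p^{\z}_j(x_j)$ for all $j$, and $\sum_jc_j\le b_i$. Its optimal solutions are exactly the pairs with $\x\in\Dem_i(\p^{\z})$ and $c_j=p^{\z}_j(x_j)$ for all $j$. A second LP maximizes $\sum_jc_j$ among them.
\end{proof}

\paragraph{Almost linear structure.}
A \emph{kink} is a point of $(0,1)$ at which a component is not differentiable. Counting at a vertex of \eqref{eq:lp} gives at most $n$ kinks in total \cite[Theorem 4]{source}. Counting in a smaller polytope saves one.

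\begin{theorem}\label{thm:kinks}
An optimal shard pricing with at most $n-1$ kinks in total can be computed in polynomial time.
\end{theorem}
\begin{proof}
Let $\z^*$ be optimal for \eqref{eq:lp}. Compute a vertex $\z$ that maximizes $w_n$ over the polytope
\[ \{\z\in Z:\ w_i(\z)=w_i(\z^*)\text{ for all }i<n\}. \]
This polytope contains $\z^*$, so $w_i(\z)\ge w_i(\z^*)$ for all $i$, and $\z$ is optimal too. The polytope is defined by non-negativity and $m+n-1$ equations, so $\z$ has at most $m+n-1$ positive entries. A column with $d$ positive entries gives at most $d-1$ kinks, and there are $m$ columns.
\end{proof}

The bound is best possible for solutions of \eqref{eq:lp}: in the instance of \cite[Lemma 1]{source}, the LP has a unique optimum, and it has $n-1$ kinks.

\subsection{Linearity Gap}

The \emph{linearity gap} of an instance is the optimal revenue divided by the best revenue obtainable with linear components. Conjecture~1 of \cite{source} states that it never exceeds $2$. The following instance, of the familiar equal-revenue type, shows that it is unbounded. Correlation between values and budgets is known to cause unbounded gaps in related single-item models; see \cite{FHL}.

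\begin{example}[Unbounded linearity gap]\label{ex:gap}
Let $k=2^d$ for an integer $d\ge1$. There is one dataset, and there are $k$ groups of buyers. Group $g\in[k]$ has $2^{k-g}$ buyers, each with budget $2^g$ and value $k2^g$. Thus $n=2^k-1$, and every group has total budget $2^k$.

For each $g$, create a shard of length $1/k$ and slope $k2^g$. This shard costs $2^g$, so by Lemma~\ref{lem:up} every buyer spends her whole budget. The revenue is $k2^k$.

Now consider a linear price $p(x)=cx$. Buyers of value less than $c$ buy nothing, so we may assume $c\le k2^k$. Let $h\in[k]$ be the smallest index with $c\le k2^h$. Groups $g<h$ pay nothing, and a group $g\ge h$ pays at most
\[ 2^{k-g}\min(2^g,k2^h)=2^k\min(1,2^{d+h-g}). \]
The sum of these bounds is at most $(d+2)2^k$. Hence the gap is at least $2^d/(d+2)$, which equals $8/3$ for $d=4$ and grows as $\Omega(\log n/\log\log n)$.
\end{example}

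\appendix

\section{Details on Shard Pricing}\label{app:details}

The analysis in \cite{source} yields two further facts that are not part of the structural theorem. Both follow quickly from our lemmas.

\paragraph{Lemma~\ref{lem:up} holds with equality.}
Let $\y$ be as in its proof. Beyond $y_j$, every slope of $p^{\z}_j$ exceeds $\tau_{i,j}$. If an affordable bundle has $x_j>y_j$, then lowering $x_j$ to $y_j$ keeps it affordable and strictly raises its net utility. So every demanded bundle satisfies $\x\le\y$ and costs at most $\min(b_i,w_i(\z))$.

\paragraph{One $\widehat{\p}$ works for all budgets.}
Given a separable MLC $\p$, let $\x_i^*$ be a most expensive bundle that buyer $i$ demands when her budget is infinite. Apply Lemma~\ref{lem:down}, with infinite budgets, to obtain $\z$ with $\p(\x_i^*)\le w_i(\z)$ for all $i$. Now let buyer $i$ demand $\x$ under an arbitrary budget $b_i$. If $\x_i^*$ is unaffordable, then $\p(\x)\le b_i<\p(\x_i^*)$. If $\x_i^*$ is affordable, then $\x$ has the same net utility, so $\x$ is also demanded under an infinite budget, and again $\p(\x)\le\p(\x_i^*)$. With Lemma~\ref{lem:up}, this gives $r_i(\p)\le\min(b_i,w_i(\z))\le r_i(\p^{\z})$ for every choice of $b_i$.

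\end{document}
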